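# Oriented Hamiltonian Cycles in Nearly Complete Oriented Graphs: a Sharp Extension of Rosenfeld's Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Zein proved that every tournament of order $n\ge 9$ contains every non-directed cycle of order at most $n$. We study how many arcs may be deleted at each vertex. There is an absolute constant $K$ such that, for $d\ge2$ and $n\ge Kd$, an oriented graph of order $n$ in which each vertex has at most $d$ non-neighbors contains every cycle of order $n$ whose blocks are shorter than $n/(2d)$. This is best possible for all such $n$ and $d$. For $d=1$ the statement is false, but holds asymptotically. We also prove that, for large $\ell$, minimum degree $(1-\frac1{2\ell})n$ forces every non-directed cycle of order at most $n$ with blocks of length at most $\ell$.

## 1 Introduction

By Camion's theorem [2], the tournaments with a directed Hamiltonian cycle are exactly the strong ones. Following Thomassen's work on antidirected cycles [14], Rosenfeld [12] conjectured that a large tournament contains every other orientation of the Hamiltonian cycle. Thomason [13] confirmed this for $n\ge2^{128}$ and Havet [7] for $n\ge68$. El Zein [5] then determined all the exceptions, and also treated shorter cycles. The corresponding problem for paths was solved by Havet and Thomassé [8].

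Much less is known once arcs are deleted. The closest result is that of El Sahili and El Zein [4], who determined when a tournament with *one* arc removed still contains a given Hamiltonian path. Every orientation of the Hamiltonian cycle is forced in large oriented graphs by minimum semidegree $(3n-1)/8$ (Wang, Wang and Zhang [15]). Every non-directed one is forced in digraphs by minimum total degree $(1+o(1))n$ (DeBiasio and Treglown [3]). Neither theorem applies to a general tournament, let alone to its subgraphs.

In this paper we allow the deletion of $d$ arcs at *every* vertex, where $d$ may be linear in $n$. We prove that if $d\ge2$ and $n\ge Kd$, then every Hamiltonian cycle with blocks shorter than $n/(2d)$ survives (Theorem 3.2). Equivalently, for large $\ell$ and $n>4\ell$, the least minimum degree forcing all Hamiltonian cycles with blocks of length at most $\ell$ is exactly
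$$n-\lceil n/(2\ell)\rceil .$$
Rosenfeld's conjecture is the case $d=0$ of this problem, and for that case we quote [5]. Our bound comes from a more general result, Theorem 3.1, which also gives the asymptotically optimal condition for each individual Hamiltonian cycle with no block of length $1$. Corollary 3.3 treats cycles of all orders.

An *oriented graph* $G$ is an orientation of a simple graph. We write $x\to y$ for an arc, and $x\sim y$ if $x$ and $y$ are adjacent. The *defect* of $G$ is the largest number of non-neighbors of a vertex, not counting the vertex itself. Thus the minimum degree $\delta(G)$ is $|G|-1$ minus the defect. A *clique* is the vertex set of a subtournament. The *dual* of $G$ is obtained by reversing all arcs.

Paths and cycles are arbitrarily oriented, and $G$ *contains* one if it has a subgraph isomorphic to it. The first vertex of a path is its *origin*. A *block* is a maximal directed subpath. For a non-directed cycle $C$, we denote by $\ell(C)$ the greatest length of a block and by $s(C)$ the number of sources. So $C$ has $s(C)$ sinks and $2s(C)$ blocks.

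## 2 Preliminary study

Besides the fact that every tournament has a directed Hamiltonian path, we use two known theorems.

**Theorem 2.1** (El Zein [5]). *Every tournament of order $N\ge9$ contains every non-directed cycle of order at most $N$.*

**Theorem 2.2** (Havet and Thomassé [8]). *Let $T$ be a tournament and $P$ a path, both of order $N\ge9$, and let $b$ be the length of the first block of $P$. Then $T$ contains $P$, and at most $b+2$ vertices of $T$ fail to be the origin of a copy of $P$.*

The last assertion is read off from the main theorem of [8], which is reproduced with its list of exceptions in [5, Section 2]. By duality, let the first arc of $P$ be forward. That theorem says that if at least $b+1$ vertices are reachable from $\{x,y\}$, then $x$ or $y$ is an origin, unless $(T;P)$ is on the list. The non-origins span a directed path, so off the list there are at most $b$ of them. In each listed pair with $N\ge9$, their number is at most $3$ or exactly $b+1$.

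When the blocks are short, both ends can be controlled.

**Lemma 2.3.** *Let $\lambda\ge6$ and $k=\lambda+3$. Let $P$ be a path with blocks of length at most $\lambda$, and $T$ a tournament of the same order. If $X,Y\subseteq V(T)$ are disjoint, $|X|=2k$ and $|Y|=40k$, then $T$ contains a copy of $P$ with origin in $X$ and end in $Y$.*

*Proof.* Each vertex outside $Y$ has at least $20k$ outneighbors or at least $20k$ inneighbors in $Y$. By duality, assume that the set $S_1$ of vertices of the first kind contains $k$ vertices of $X$. Let $S_2$ consist of the other vertices outside $Y$. Any $\lambda+1$ consecutive arcs of $P$ include both directions. Also, in a tournament at most $2r$ vertices have outdegree less than $r$, and likewise for indegree.

Form $T_1$ by adding to $S_1$ at most $\lambda$ vertices of $Y$, each with at least $15k$ outneighbors in $Y$, so that the arc following the first $|T_1|$ vertices of $P$ is forward. By Theorem 2.2, embed these vertices in $T_1$ with origin in $X$.

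The last of them has at least $14k$ outneighbors in $Y\setminus T_1$. At least $4k$ of these have $5k$ or more inneighbors in $Y$. Form $T_2$ by adding between $k$ and $k+\lambda$ of the latter to $S_2$, so that the arc following the first $|T_1|+|T_2|$ vertices of $P$ is backward. Embed the next $|T_2|$ vertices in $T_2$, with origin among the added vertices.

The last vertex now has at least $2k$ inneighbors in $T_3=Y\setminus(T_1\cup T_2)$. Embed the rest of $P$ in $T_3$, starting at one of them. $\square$

The next lemma extends the Hajnal–Szemerédi theorem [6]. The case $f=0$ is due to Birken [1]. We need forbidden colors as well, and we adapt the method of Kierstead and Kostochka [9] (see also [10]).

**Lemma 2.4.** *Let $H$ be a graph of order $N$, and let colors be given with prescribed sizes that are at most $M$ and sum to $N$. Suppose that each color is forbidden at no more than $f$ vertices, and that at each vertex the degree plus the number of forbidden colors is at most the integer $r$. If*
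$$N\ge(r+1)M+S,\qquad\text{where } S\ge f+\sqrt{fN},$$
*then $H$ has a proper coloring with the prescribed class sizes in which no vertex receives a forbidden color.*

*Proof.* We use induction on $r$, and then on the total number of edges and prohibitions. If there are none, the result is trivial. Suppose that the required coloring does not exist. Remove an edge or a prohibition, color by induction, restore it and uncolor one vertex. This gives a *near coloring*: one vertex is uncolored, one class $V_0$ is one vertex short, and all other requirements hold.

A vertex *conflicts* with a class if it has a neighbor there or the color of the class is forbidden at it. Draw an arc from a class $X$ to another class $Y$ if some vertex of $X$ does not conflict with $Y$. A class is *accessible* if it has a directed path to $V_0$. Shifting vertices along this path transfers the vacancy to that class.

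Choose a near coloring with the greatest number $a$ of accessible classes. Let $B$ be the set of vertices outside them, including the uncolored vertex. Each vertex of $B$ conflicts with every accessible class. Put $b=r+1-a$. Then at each vertex of $B$, the degree in $H[B]$ plus the number of forbidden inaccessible colors is at most $b-1<r$. Moreover $|B|\ge bM+S+1$. By induction,

$$\text{for every } y\in B,\text{ the set } B-y \text{ can be colored as required with the inaccessible colors.}\tag{1}$$

If $a=1$, counting the neighbors of $V_0$ gives $|B|\le f+rM=f+bM$, which is impossible. So $a\ge2$.

For an accessible class $U$, let $\mathcal T(U)$ be the set of other accessible classes all of whose paths to $V_0$ meet $U$. As $\mathcal T(V_0)\ne\emptyset$, we may choose $U$ with $\mathcal T=\mathcal T(U)$ nonempty and minimal. Put $t=|\mathcal T|$. For $W\in\mathcal T$ we have $\mathcal T(W)\subsetneq\mathcal T$, so every other accessible class reaches $V_0$ avoiding $W$. A vertex $z\in W$ conflicts with the $a-t-1$ accessible classes outside $\mathcal T\cup\{U\}$, so it has at most $b+t$ neighbors in $B$.

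Call $y\in B$ a *solo neighbor* of $z\in W\in\mathcal T$ if $z$ is its only neighbor in $W$ and the color of $W$ is not forbidden at $y$. Suppose that $z$ has a solo neighbor $y$.

* *The vertex $z$ conflicts with every other accessible class, and so has at most $b$ neighbors in $B$.* Otherwise, move $z$ to such a class, shift along a path avoiding $W$, put $y$ in $W$, and finish by (1).
* *The solo neighbors of $z$ are pairwise adjacent.* Otherwise, let $y'$ be one that is not adjacent to $y$. Replace $z$ by $y$ in $W$, leave $z$ uncolored, and color $B-y$ by (1). The other accessible classes stay accessible. So does $W$, since $z$ witnessed no arc to an accessible class. The class of $y'$ now has an arc to $W$, contradicting the choice of $a$.

We count in two ways. First fix $W\in\mathcal T$. Each $z\in W$ sends $1/b$ to each neighbor in $B$ if it has a solo neighbor, and $1/(b+t)$ otherwise. It sends at most $1$ in total. All but at most $f$ vertices of $B$ receive at least $\min\{1/b,\,2/(b+t)\}$. Hence $bM+S-f<\max\{b,(b+t)/2\}M$. With $e=t-b$, this gives
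$$e>0\quad\text{and}\quad eM>2(S-f).\tag{2}$$

Next, let each vertex in a class of $\mathcal T$ divide one unit equally among its solo neighbors, if it has any. Let $y\in B$ have $x-1$ neighbors in $B$, so that $x\le b$. Suppose that $\varphi$ colors of $\mathcal T$ are forbidden at $y$ and that $y$ is a solo neighbor of $\sigma$ vertices. Then
$$r\ge(a-t)+(x-1)+\varphi+\sigma+2(t-\varphi-\sigma),$$
so $\sigma\ge e+x-\varphi$. Each of these $\sigma$ vertices sends at least $1/x$ to $y$. If $\varphi\le e$, then $y$ receives at least
$$1+\frac{e-\varphi}{b}=\frac{t-\varphi}b\ge\frac tb\Big(1-\frac\varphi e\Big),$$
and the last bound is trivial if $\varphi>e$. Summing over $B$ gives $tM\ge\frac tb(|B|-tf/e)$, so $S<tf/e$. With (2), we obtain $2S(S-f)<tMf\le Nf$. This contradicts $S-f\ge\sqrt{fN}$. $\square$

For disjoint paths $x=x^1x^2\dots$ and $y=y^1y^2\dots$, the *cost* of $\{x,y\}$ is $0$ if $x^1\sim y^1$. Otherwise it is $1$ if $x^1\sim y^2$ or $y^1\sim x^2$, and $2$ if neither holds. The number of non-neighbors of $x^1$ in $y$ is at least the cost.

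**Lemma 2.5.** *Let $G$ have defect at most $d$, and let $\mathcal P$ be a family of $2p+q\ge d+h+1$ disjoint paths of order at least $2$. Let $z_1,\dots,z_t$, with $t\le q$, be vertices outside these paths, at most $h$ of which repeat an earlier term. Suppose that there are distinct $w_1,\dots,w_t\in\mathcal P$ with $w_i^1\sim z_i$.*

*Then the $w_i$ can be chosen so that the other paths include $p$ disjoint pairs of cost at most $1$, of which at most $\max\{0,d+h+1-p-q\}$ have cost $1$. If $t=h=0$ and $p+q=d$, we may also require that, in a pair of cost $1$, both first vertices are adjacent to every vertex that is not the first vertex of a path of $\mathcal P$.*

*Proof.* Suppose that $k-1<p$ pairs have been chosen. There are $u=2p+q-t-2(k-1)\ge2$ unused paths. Take two of them, $x$ and $y$. The following moves, also with $x$ and $y$ exchanged, increase the number of pairs:

* pair $x$ with another unused path;
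* replace a pair $\{w,w'\}$ by $\{x,w\}$ and $\{y,w'\}$;
* if $x^1\sim z_i$, create the pair $\{y,w_i\}$ and let $x$ take over the role of $w_i$.

The *price* of a move is the total cost of the new pairs. Let $\Sigma\le2(d+h)$ count the non-adjacencies of $x^1$ and of $y^1$ with the vertices of the paths and with the terms $z_i$.

If no move has price $0$, then the first vertices and the $z_i$ alone give
$$\Sigma\ge2(u-1)+2(k-1)+2t=2(2p+q-k).\tag{3}$$
So there is a move of price $0$ whenever $k\le2p+q-d-h-1$. If no move has price at most $1$, then
$$\Sigma\ge4(u-1)+4(k-1)+2t=4(2p+q-k)-2t\ge2(2p+q)>2(d+h),$$
which is impossible. This proves the first assertion.

In the last case, only the step $k=p$ can lack a move of price $0$. Then (3) accounts for all non-neighbors of $x^1$ and $y^1$, and we pair $x$ with $y$. $\square$

From now on, $G$ has order $n$ and defect at most $d$, and
$$D=d+1,\qquad m=n/D.$$
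Asymptotic notation refers to $m\to\infty$, uniformly in $d$. Every set $S$ of vertices contains a vertex with at least $(|S|-D)/2$ outneighbors in $S$, and one with as many inneighbors. It also contains a clique of order at least $|S|/D$. Thus, by Theorem 2.2, any $\Omega(n)$ vertices contain every path of order $o(m)$.

Put $V^+=\{v:d^+(v)\ge d^-(v)\}$ and $V^-=V(G)\setminus V^+$. Call $x$ a *king* if, for all but at most $n/40$ vertices $y$, there are at least $n/200$ vertices $u$ with $x\to u\to y$. The next lemma uses greedily built, almost dominating transitive sets, in the spirit of [11].

**Lemma 2.6.** *Let $W$ be a set of $(1-o(1))n$ vertices and $\mu$ a positive probability measure on $V(G)$. There are a directed path $A=a^1\to\dots\to a^k$ in $W$, with $2\le k=O(\log m)$, and a set $E$ with $\mu(E)\le m^{-5}$, such that:*

1. *$a^k$ is a king of outdegree at least $n/3$;*
2. *every $v\in W\setminus(V(A)\cup E)$ that is adjacent to all of $A$ has an inneighbor in $A-a^1$.*

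*Proof.* We first show that a vertex $x$ of maximum outdegree in $G[W]$ is a king. Let $O=N^+(x)\cap W$, and let $B$ be the set of vertices of $W-x$ with fewer than $n/200$ inneighbors in $O$. Then $|B\cap O|\le n/100+D$. If $B\setminus O$ is nonempty, one of its vertices has at least
$$(|B\setminus O|-D)/2+|O|-n/200-d$$
outneighbors in $W$. So $|B\setminus O|\le n/100+3D$, and $x$ is a king.

Apply the same argument to the set of neighbors of $x$ in $W$. We obtain two adjacent kings, both of outdegree at least $n/3$. Let $a$ be the one dominated by the other. Then $U_0=N^-(a)\cap W$ is nonempty.

By averaging, every nonempty set $U$ has a vertex whose inneighbors in $U$ have measure at most $\mu(U)/2$. Choose such a vertex $b_i\in U_{i-1}$ and put $U_i=U_{i-1}\cap N^-(b_i)$. Stop when $U_i$ is empty or $i=\lceil6\log_2m\rceil$. The $b_i$ form a clique $B_1$. Every vertex of $U_0\setminus B_1$ adjacent to all of $B_1$ has an inneighbor in $B_1$, except for a set of measure at most $m^{-6}$.

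Repeat this among the common neighbors of $B_1$ in $U_0$, obtaining a possibly empty clique $B_2$. Let $A$ be a directed Hamiltonian path of $B_1\cup B_2$ followed by $a$, and let $E$ be the union of the two exceptional sets. A vertex $v$ as in (2) is either dominated by $a$, or has an inneighbor in each of $B_1$ and $B_2$. $\square$

We call $A$ a *top*, *generated in* $W$. A *bottom* is a top of the dual. Its vertices are therefore numbered from its end, as $z^k\to\dots\to z^1$, and we still call $z^1$ its first vertex.

**Lemma 2.7.** *Let $|W|\ge0.9n$ and let $\mu$ be a probability measure on $V(G)$. There are a directed path $Q$ in $W$ of order $O(\log m)$ and a set $E$ with $\mu(E)\le m^{-5}$, such that every vertex of $V^+\setminus E$ has an outneighbor in $Q$ and every vertex of $V^-\setminus E$ has an inneighbor in $Q$.*

*Proof.* Build a clique one vertex at a time. At each of $O(\log m)$ steps, all but $o(n)$ vertices of $W$ may be added. Every vertex of $G$ has at least $n/3$ neighbors of the required kind among them. So some choice reduces the measure of the vertices still lacking such a neighbor by a factor of at most $2/3$. Take a directed Hamiltonian path of the final clique. $\square$

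We call $Q$ a *core*.

## 3 Main result

We begin with the obstructions. Let $B(n,d)$ be obtained by dividing $n$ vertices into consecutive independent sets of size $d+1$, the last possibly smaller, and adding all arcs from earlier to later sets. It has defect $d$ and has $d+1$ vertices of indegree zero. Every Hamiltonian cycle $C$ of $B(n,d)$ satisfies
$$s(C)\ge d+1\quad\text{and}\quad \ell(C)<n/(d+1).\tag{4}$$

There is a further obstruction when $d=1$. Let a chordless directed $4$-cycle dominate $B(2\ell-2,1)$, giving a graph of order $n=2\ell+2$ and defect $1$. Every directed path of length $\ell$ begins with an arc of the $4$-cycle. So this graph does not contain the cycle with block lengths $(\ell,\ell,1,1)$ whose two long blocks share a source, although $\ell<n/2$.

**Theorem 3.1.** *For every $\varepsilon>0$ there is $K$ with the following property. Let $d\ge1$, and let $G$ be an oriented graph of order $n\ge K(d+1)$ and defect at most $d$. Let $C$ be a non-directed cycle with*
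$$|C|\le n\quad\text{and}\quad\ell(C)\le(1-\varepsilon)\frac n{d+1}.$$
*Then $G$ contains $C$ in each of the following cases:*

* *(a) at least $d+1$ sources and at least $d+1$ sinks of $C$ lie in no block of length $1$;*
* *(b) $s(C)\ge3(d+1)$;*
* *(c) $|C|=n$ and $\ell(C)<n/(2d)$;*
* *(d) $\ell(C)\le n/(2d+2)$.*

Here is the plan. We first embed a shortened version of $C$ on $o(n)$ vertices. Each long block is represented by a top, a core and a bottom, and almost every other vertex can be inserted into this path. At a source common to two long blocks, two tops must be joined. Sometimes this expels one vertex, which we use as another source of $C$. Finally, Lemma 2.4 divides the remaining vertices into cliques of exactly the missing sizes. For that step, each non-adjacency must exclude a vertex from essentially only one clique.

*Proof.* If $|C|\le m$, apply Theorem 2.1 to a clique of $G$. So assume that $|C|>m$, and write $s=s(C)$. Add $n-|C|$ isolated vertices to $C$. We shall embed the resulting spanning graph.

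For each of the $\Omega(\log m)$ values $\lambda_i=2^i\lceil m^{1/8}\rceil\le m^{1/4}$, let $J_i$ count the blocks of length greater than $\lambda_i$. Then $\sum_i\lambda_iJ_i\le2n$. So we can fix $\lambda$ with $m^{1/8}\le\lambda\le m^{1/4}$ such that the number $J$ of *long* blocks, those of length greater than $\lambda$, satisfies
$$\lambda J=o(n).$$
The other blocks are *short*.

A source or sink of $C$ is *double*, *single* or *free* according as it lies in two, one or no long blocks. Let $p,q$ count the double and single sources, and $p',q'$ the double and single sinks. Then $J=2p+q=2p'+q'$. By duality, assume that $q\le q'$. A source and a sink are *linked* if they form a block of length $1$.

**Step 1: reserving positions.** We choose an integer $0\le h=o(D)$ and disjoint sets $R^+$ and $R^-$. The first consists of free sources or isolated vertices, and the second of free sinks or isolated vertices. We require that:

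* **(R1)** $|R^+|=\max\{0,\min\{p,D-p-q\}\}$ and $|R^-|=\max\{0,\min\{p',D+h-p'-q'\}\}$.
* **(R2)** No vertex of $R^-$ is linked to a single source or to a vertex of $R^+$.
* **(R3)** At most $h$ vertices of $R^+$ are linked to two single sinks, unless we are in the *critical case* $h=q=0$, $p=d$, described below.

We take $h=0$ unless stated otherwise. If $J>2d$, then $p+q$ and $p'+q'$ are at least $D$, and both sets are empty. So let $g=2d-J\ge0$.

In case (a), choose both sets among the vertices lying in no block of length $1$.

Suppose that $s\ge3D$, as in case (b). If $R^+$ must be nonempty, then $p+q+|R^+|\le D$ and $q'<2D$. So $R^+$ can avoid all sources linked to single sinks. If $R^-$ must be nonempty, then $p'+q'+|R^-|\le D$. At most $q+2|R^+|$ sinks must be avoided. This is at most $D$, by (R1) if $R^+\ne\emptyset$ and by $q\le q'<D$ otherwise. So $R^-$ can be chosen.

There remain cases (c) and (d) with $s<3D$. If there are at least $g+2$ isolated vertices, use them, since each set needs at most $D-J/2=1+g/2$ elements. Otherwise the short blocks have total length greater than $gm/4$. Indeed, in case (c) this total is positive and at least $n-Jn/(2d)\ge gm/2$. In case (d) it exceeds $n-(g+2)-Jm/2=(g+2)(m/2-1)$. Thus
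$$2s-J>\frac{gm}{4\lambda}.\tag{5}$$

If $g=0$, then $s\ge D$ by (5), and $q,q'$ are even. If $q\ge2$, both sets are empty. If $q=0$, then $p=d$, and $q'\ge2$ because there are both long and short blocks. Take $R^-=\emptyset$ and let $R^+$ consist of any one free source. This is the critical case.

If $g\ge1$, then (5) and $s<3D$ give $g=o(D)$ and $s\ge D+20g$. Put $h=2g$ and choose $R^+$ arbitrarily, noting that $|R^+|\le1+g/2\le h$. If $R^-$ must be nonempty, then $p'+q'+|R^-|\le D+2g$, and hence
$$q\le q'=2(p'+q')-J\le7g.$$
At most $11g$ sinks must be avoided, so $R^-$ can again be chosen.

**Conventions for Steps 2–6.** New vertices are always chosen among the unused vertices of $G$. Only $o(n)$ vertices will be used in these steps, as we verify in Step 7.

We apply Lemmas 2.6 and 2.7 at most $4J\le n$ times, and keep their exceptional sets spread out as follows. Initially every vertex has weight $1$. In each application, let $\mu$ be the average of the uniform measure and the normalized weights. Afterwards, multiply the weights in $E$ by $m^2$.

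Then $|E|=o(n)$, and the total weight grows by a factor of at most $1+m^{-2}$. If a vertex lies in $j\ge1$ exceptional sets, then $m^{2j}\le ne^{n/m^2}=mDe^{D/m}$, so $m^j\le e^{2D}$. Hence

$$\text{each vertex lies in at most } 2D/\ln m=o(D)\text{ exceptional sets.}\tag{6}$$

**Step 2: tops.** We generate $J$ disjoint tops. One is assigned to each single source, and a pair of cost at most $1$ to each double source. At most $|R^+|$ pairs will have cost $1$.

If $J\ge D$, generate each top in the set of all unused vertices, and apply Lemma 2.5 with $t=h=0$.

If $J<D$, then $|R^+|=p$. Generate the two tops $A,A'$ of each pair consecutively, with $A'$ generated in the set of unused vertices having at most one non-neighbor in $A$. This set omits only $o(n)$ vertices, and the pair has cost at most $1$.

Label each pair $\{x,y\}$ of cost $1$ so that $x^1\sim y^2$, and call $y^1$ its *spare*. Assign the spares to distinct elements of $R^+$. The *representative* of such an element is its spare. The representative of a single source is the first vertex of its top.

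**Step 3: bottoms.** If a single sink is linked to a source with a representative, call that representative the *guide* of the sink. By (R3), at most $h$ vertices are guides twice, and none is a guide more often. In the critical case we define no guides. There are then no single sources, and by Lemma 2.5 the spare, if any, is adjacent to every vertex outside the tops.

Generate $J$ bottoms. For each sink with a guide, generate one of them among the unused neighbors of that guide. If $J<D+h$, generate those for the double sinks in pairs, as in Step 2.

During this process, call a top *loose* if its current first vertex has indegree at least $n/10$. Whenever the first vertex of a new bottom dominates the first vertex of a top that is not loose, prepend the whole bottom to that top and generate the bottom again. The extended top begins with a vertex of indegree at least $n/3$, so it is loose. This therefore happens at most $J$ times. At the end,

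$$\text{no arc goes from the first vertex of a bottom to the first vertex of a non-loose top.}\tag{7}$$

If $J\ge D+h$, apply Lemma 2.5 to the bottoms, with the guides as the $z_i$. In either case, each single sink receives a bottom whose first vertex is adjacent to its guide, if it has one. Each double sink receives a pair of cost at most $1$, and at most $|R^-|$ pairs have cost $1$. Assign their spares to distinct elements of $R^-$.

**Step 4: cores.** Each long block now has a top and a bottom. These meet the middle of the block at a king $a$ and at a king $z$ of the dual, respectively. At least $0.9n$ unused vertices $y$ admit both $n/200$ paths $a\to u\to y$ and $n/200$ paths $y\to u'\to z$. Choose a core $Q$ among them, and then unused vertices $u,u'$ such that $a\,u\,Q\,u'z$ is a directed path. Call $uQu'$ the *middle* of the block.

**Step 5: double sources and sinks.** Consider the current first vertices of the two tops at a double source. If one has indegree at least $n/20$, prepend to its top an unused inneighbor that is adjacent to the other.

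Otherwise neither top has been extended. If their cost is $1$, remove the spare from its top and make it the image of its assigned element of $R^+$.

In every case, the two paths now begin at adjacent vertices. Prepend the dominating one to the other path. It becomes the image of the double source. Treat double sinks dually.

**Step 6: the short blocks.** Remove the arcs and interior vertices of the long blocks from $C$. Cut the remaining nontrivial paths at the vertices that received a spare in Step 5. We obtain at most $2J$ *segments*. If $J=0$, instead cut $C$ at one source, mapped to a vertex of outdegree at least $n/10$, and regard the result as a single segment.

Let $x$ be the current image of an end of a segment. If this end is a source, put $O(x)=N^+(x)$ and $U(x)=N^-(x)$. If it is a sink, exchange the two definitions. If $x$ is a spare, then $|U(x)|<n/20$. If $x$ is the first vertex of a top or bottom, we may *move* the end to any unused vertex of $U(x)$, lengthening that top or bottom by one.

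First consider a segment of length $r\le50\lambda$, with ends currently at $x$ and $y$. We embed it completely.

* Suppose that $|U(x)|,|U(y)|<n/10$. If $r\ge2$, embed its interior in $O(x)\cap O(y)$, which has at least $(0.8-o(1))n$ vertices. If $r=1$, its sink is single by (R2). Then $x\sim y$ by Step 3, and the arc has the required direction by (7).
* Otherwise, say $|U(x)|\ge n/10$, so that $x$ is not a spare. One of $U(x)\cap O(y)$ and $U(x)\cap U(y)$ has at least $n/25$ vertices, and the first does if $y$ is a spare. In the first case, keep $y$ and embed the rest of the segment in that set, thereby moving the end at $x$. In the second, embed the whole segment in that set, moving both ends.

Now consider a longer segment. Moving its ends if necessary, we may assume that their images satisfy $|O(\cdot)|\ge n/10$. This is possible because at most $n/5+D$ vertices have outdegree less than $n/10$, and likewise for indegree.

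If its length is at most $3\sqrt m$, it is a single *piece*. Otherwise cut it at sources into pieces of length between $\sqrt m$ and $3\sqrt m$, and map these sources to unused vertices of outdegree at least $n/10$.

For each piece, with ends at $x$ and $y$, greedily choose disjoint sets $X\subseteq O(x)$ and $Y\subseteq O(y)$ of unused vertices such that $X\cup Y$ is a clique, $|X|=2(\lambda+3)$ and $|Y|=40(\lambda+3)$. The interior of the piece has at least $|X\cup Y|$ vertices.

**Step 7: completion.** There are at most $2J+1+n/\sqrt m$ pieces. So the number of used vertices is
$$O\big(J\log m+\lambda(J+1+n/\sqrt m)\big)=o(n),$$
as claimed. Each long block is represented by a directed path of order $O(\log m)<\lambda$ between the images of its ends.

Let $H$ be the graph of non-adjacent pairs on the $N=(1-o(1))n$ unused vertices. Introduce one color for each long block, each piece and each isolated vertex not yet embedded. Its size is the number of vertices which that part still lacks, with $X\cup Y$ counted as part of its piece. These sizes sum to $N$ and are at most $M=(1-\varepsilon)m$.

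The color of a piece is forbidden at the vertices having a non-neighbor in its set $X\cup Y$. For a long block, let $A$ and $Z$ be its top and bottom as originally generated. Its color is forbidden at $v\in V^+$ if

1. $v$ has a non-neighbor in $A$ or in the middle of the block; or
2. $v$ lies in the exceptional set of $A$ or of the core; or
3. $v$ is outside the set in which $A$ was generated.

For $v\in V^-$ we use the same rules with $Z$ in place of $A$. Each color is forbidden at no more than $f=o(n)$ vertices.

We now count the constraints at an unused vertex $v$. If $v\in V^+$, the sets $A$, the middles, the sets $X\cup Y$ and $V(H)$ are pairwise disjoint. So distinct non-neighbors of $v$ account for its edges in $H$, its forbidden piece colors and its prohibitions under rule 1. Rule 3 applies only when $v$ has two non-neighbors in the first top of a pair. The second of these accounts for that prohibition.

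If $v\in V^-$, the same argument applies to the bottoms, except that rule 3 may also apply because $v$ is not adjacent to a guide. Guides lie in tops, so they have not yet been counted for $v$, and at most $h$ of them are needed twice.

By (6), the degree of $v$ in $H$ plus its number of forbidden colors is therefore at most
$$r=d+h+\lfloor2D/\ln m\rfloor.$$
As $r+1=(1+o(1))D$, we have $N-(r+1)M=(\varepsilon-o(1))n\ge f+\sqrt{fN}$. Lemma 2.4 gives a coloring of $H$. Its classes are cliques of $G$.

The class of a piece forms a clique together with $X\cup Y$. Lemma 2.3 embeds the interior of the piece in this clique, with ends in $X$ and $Y$, and this completes the piece.

For a long block, insert the vertices of its class one at a time. A vertex $v\in V^+$ has an inneighbor in $A-a^1$ and an outneighbor in the core, and both lie on the current path in this order. It is adjacent to every vertex between them. So there are consecutive vertices $w,w'$ with $w\to v\to w'$, and we insert $v$ there. A vertex of $V^-$ is inserted in the same way, between the core and $Z-z^1$. The ends of the path do not change, and the block attains exactly its required length. We have obtained a copy of $C$. $\square$

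For Hamiltonian cycles with no block of length $1$, case (a) matches the first condition in (4) exactly and the second up to the factor $1-\varepsilon$. Case (c) gives our main theorem.

**Theorem 3.2.** *There is an absolute constant $K$ such that, for all $d\ge2$ and $n\ge Kd$, every oriented graph of order $n$ and defect at most $d$ contains every non-directed cycle $C$ of order $n$ with $\ell(C)<n/(2d)$. For all such $n$ and $d$, some cycle of order $n$ with $\ell(C)=\lceil n/(2d)\rceil$ is not contained in $B(n,d)$.*

*Proof.* For $d\ge2$ we have $\frac n{2d}\le\frac34\cdot\frac n{d+1}$. Apply Theorem 3.1(c) with $\varepsilon=1/4$. For the second assertion, take a cycle with $2d$ blocks whose lengths are as equal as possible. It has only $d$ sources, so it violates (4). $\square$

For $d=1$, Theorem 3.1(c) gives all Hamiltonian cycles with $\ell(C)\le(1-\varepsilon)n/2$ when $n$ is large. The $4$-cycle example shows that the condition $\ell(C)<n/2$ does not suffice. Some lower bound on $n/d$ is also needed in Theorem 3.2, since a balanced blow-up of the directed triangle has no antidirected Hamiltonian cycle.

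We do not determine the exact bound for $d=1$ or the least value of $K$. We also leave open whether the single condition $s(C)\ge d+1$ can replace (a) and (b) when $C$ has blocks of length $1$.

We end with the formulation in terms of minimum degree, which covers cycles of every order.

**Corollary 3.3.** *There is $\ell_0$ such that the following hold for all $\ell\ge\ell_0$ and $n\ge9$.*

1. *Every oriented graph $G$ of order $n$ with $\delta(G)\ge(1-\frac1{2\ell})n$ contains every non-directed cycle $C$ with $|C|\le n$ and $\ell(C)\le\ell$. This bound is best possible whenever $2\ell$ divides $n$.*
2. *If $n>4\ell$, the least minimum degree forcing all non-directed cycles with $|C|=n$ and $\ell(C)\le\ell$ is exactly $n-\lceil n/(2\ell)\rceil$.*

*Proof.* In (1), the defect $d$ of $G$ satisfies $n\ge2\ell(d+1)$. Apply Theorem 2.1 if $d=0$, and Theorem 3.1(d) with $\varepsilon=1/2$ otherwise. For sufficiency in (2), apply Theorem 3.2 with $d=\lceil n/(2\ell)\rceil-1\ge2$.

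For sharpness in both parts, put $d=\lceil n/(2\ell)\rceil$. The graph $B(n,d)$ has minimum degree $n-d-1$. By (4), it does not contain a Hamiltonian cycle with $2d$ nearly equal blocks, and these blocks have length at most $\ell$. $\square$
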